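\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\P{{\mathbf{P}}}
\def\CC{{\mathbb{C}}}
\def\Q{{\mathbb{Q}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\OO{{\mathcal{O}}}
\def\HH{{\mathcal{H}}}
\def\PP{{\mathcal{P}}}
\def\QQ{{\mathcal{Q}}}
\def\one{{\mathbf{1}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\PGL}{PGL}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Rigidity and pencils of free line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a sufficiently large complex line arrangement with the lattice of a free, but not divisionally free, arrangement is infinitesimally rigid, with two possible exceptions: almost all of its lines lie in a bounded number of pencils, or between $48$ and $50$ percent of its lines are concurrent. Outside these two cases, freeness is therefore preserved by every deformation that keeps the intersection lattice. The proof rests on the Bogomolov inequality for a rank four Higgs bundle built from a deformation. Terao's conjecture itself is not settled.
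\end{abstract}

\section{Introduction}

Let $\A$ be an arrangement of $n$ lines in $\P^2=\P^2_\CC$, not all concurrent. Write $n_H=|\A^H|$ for the number of intersection points on $H\in\A$, and $m_p$ for the number of lines through a point $p$. The remaining notation is fixed in \S 2.

Terao's conjecture asserts that the freeness of $\A$ is determined by the intersection lattice $L(\A)$. Tsujie \cite{Ts} disproved its analogue over $\mathbb{F}_{121}$. Over $\CC$ it is open. It has been verified by computer for $n\le 14$ by Barakat and K\"uhne \cite{BK}, and for $n\le 20$ by Anghel and Stan \cite{AS}. Yuzvinsky \cite{Yu} proved that the free arrangements form an open subset of the realization space of a lattice, but it is not known whether this subset is closed. Thus the conjecture is open even along connected families, along which the generic splitting type of the logarithmic bundle can jump \cite{AAS}.

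The main combinatorial sources of freeness are Abe's division theorem \cite{A2} and deletion theorem \cite{A3}. For lines, their reach is described by the following.

\begin{theorem}[\cite{A1}, \cite{A2}]\label{abe}
Let $\A$ be free with $\exp(\A)=(1,d_1,d_2)$, $d_1\le d_2$. Then every $H\in\A$ satisfies $n_H\le d_1+1$ or $n_H=d_2+1$. If $n_H-1\in\{d_1,d_2\}$ for some $H$, then every arrangement with the lattice $L(\A)$ is free.
\end{theorem}

In the latter case $\A$ is called \textbf{divisionally free}. The problem is to understand the other free arrangements. Yoshinaga \cite{Yo} asked whether every free arrangement is inductively free or rigid. The families of $13$ and $15$ lines in \cite{ACKN} show that this fails as stated. We prove that large arrangements which are neither divisionally free nor rigid can be free only if they are dominated by pencils. Only two numerical consequences of freeness are needed.

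\begin{theorem}\label{main}
For every $\varepsilon>0$ there are positive integers $K$ and $n_0$ with the following property. Assume that $n\ge n_0$, that the roots of $\chi(\A;t)$ are real, and that $n_H\le (n+1)/2$ for all $H\in\A$. Then at least one of the following holds:
\begin{itemize}
\item[(1)] $\A$ is infinitesimally rigid.
\item[(2)] Some point lies on at least $0.48\,n$ lines of $\A$.
\item[(3)] There are $K$ points such that all but at most $\varepsilon n$ lines of $\A$ pass through one of them.
\end{itemize}
\end{theorem}

Neither (2) nor (3) can be omitted, and $0.48$ cannot be replaced by a constant larger than $1/2$, see Example \ref{ex}. The hypotheses depend only on $L(\A)$, so the theorem applies to all realizations of a lattice, whether they are free or not.

\begin{cor}\label{corterao}
Let $\varepsilon,K,n_0$ be as in Theorem \ref{main}, and let $\A$ be free with $n\ge n_0$. Assume that no point satisfies $0.48\,n\le m_p<n/2$, and that every set of $K$ points is avoided by more than $\varepsilon n$ lines of $\A$. Then either $\A$ is divisionally free, or $L(\A)$ has only finitely many realizations up to $\PGL_3(\CC)$, each defined over a number field. In both cases, freeness is constant on every connected component of the realization space of $L(\A)$.
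\end{cor}

For a single large pencil this takes the following form.

\begin{cor}\label{corone}
There is $\delta>0$ such that the conclusion of Corollary \ref{corterao} holds for every sufficiently large free arrangement whose largest multiplicity lies outside $[0.48\,n,\,0.5\,n)$ and whose second largest multiplicity is at most $\delta n$.
\end{cor}

These results fall short of Terao's conjecture in two ways. They do not decide freeness in cases (2) and (3), and they do not compare different rigid realizations of one lattice.

The key to the proof is an inequality that holds for every $n$. Give each $H\in\A$ a weight $a_H\in\Q\cap(0,1]$. Put $s:=\sum_H a_H$, and for an intersection point $p$ put
$$
a(p):=\sum_{H\ni p}a_H,\qquad
q_p:=\begin{cases}\prod_{H\ni p}a_H&(m_p=2),\\[2pt]
\frac12\sum_{H\ni p}a_H^2&(m_p\ge3).\end{cases}
$$

\begin{theorem}\label{ineq}
Let $(\beta_H)$ be a first order deformation of $\A$, and assume that $s>3$. Then at least one of the following holds:
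\begin{itemize}
\item[(1)] $\displaystyle \frac{s^2}{4}-\frac s2\ \le\ \sum_p q_p+\frac16\sum_{a(p)>2}a(p)^2$.
\item[(2)] There is a nonzero $\omega\in H^0(\Omega^1_{\P^2}(e))$ with $e\le s$ such that the lines of $\A$ on which $\omega$ pulls back to zero have total weight at least $s/2$.
\item[(3)] There is a section $(\theta,f)$ of $(T_{\P^2}\oplus\OO)(e)$ with finitely many zeros, $f\neq0$ and $e\le s$, such that the lines with $\theta(\alpha_H)+f\beta_H\notin S\alpha_H$ have total weight at most $s/4$.
\end{itemize}
\end{theorem}

Inequality (1) is modelled on those of Hirzebruch \cite{Hi}, Langer \cite{La1}, Panov \cite{Pa} and de Borbon and Panov \cite{BP}, which involve no deformation. The choice of optimal weights along exceptional curves is taken from the last two papers. The Higgs bundle $\Omega^1\oplus\OO$ is Simpson's \cite{Si}. We add one more direction to it, the deformation parameter, and then study the destabilizing subsheaves, as in Reider's method \cite{Re}. The closest earlier rigidity result that we know is due to Dvir, Garg, Oliveira and Solymosi \cite{DGOS}, who bound the number of moduli of configurations with many collinear triples.

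In \S 2 we fix notation and state the results that we quote. Theorem \ref{ineq} is proved in \S 3, along with two lemmas about its alternatives (2) and (3). Theorem \ref{main} and its corollaries are proved in \S 4.

\section{Preliminaries}

For the general theory of arrangements see \cite{OT}. Let $S$ be the homogeneous coordinate ring of $\P^2$, and let $\alpha_H\in S_1$ define $H$. The arrangement $\A$ is \textbf{free} with $\exp(\A)=(1,d_1,d_2)$ if the module of derivations $\theta$ with $\theta(\alpha_H)\in S\alpha_H$ for all $H$ has a homogeneous basis of these degrees. Sums over $p$ always run over the intersection points of $\A$. The \textbf{characteristic polynomial} is
$$
\chi(\A;t)=(t-1)\bigl(t^2-(n-1)t+b_2(\A)-n+1\bigr),\qquad b_2(\A):=\sum_p(m_p-1).
$$
For free $\A$ its roots are $1,d_1,d_2$, by Terao's factorization theorem \cite{Te}. Whenever the roots are real, we have
\begin{equation}\label{b2}
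b_2(\A)\le n^2/4+n.
\end{equation}
Adding a line increases $b_2$ by the number of intersection points on that line.

The \textbf{realization space} of $L(\A)$ is the scheme of ordered $n$-tuples of lines with the same concurrences as $\A$. It is of finite type over $\Q$.

\begin{define}
A \textbf{first order deformation} of $\A$ is a family $(\beta_H)_{H\in\A}$ of linear forms with the following property. For each intersection point, represented by $p\in\CC^3$, there is $\dot p\in\CC^3$ such that
$$
\alpha_H(\dot p)+\beta_H(p)=0\quad\text{for all }H\ni p.
$$
It is \textbf{trivial} if some $\theta\in H^0(T_{\P^2})$ satisfies $\theta(\alpha_H)+\beta_H\in S\alpha_H$ for all $H$. We call $\A$ \textbf{infinitesimally rigid} if all its first order deformations are trivial.
\end{define}

Taken modulo the $\alpha_H$, the first order deformations form the Zariski tangent space of the realization space. The trivial ones form the tangent space of the $\PGL_3$-orbit. So the orbit of an infinitesimally rigid arrangement is open.

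Let $Y$ be a smooth complex projective surface with a simple normal crossing divisor $D$. A \textbf{logarithmic Higgs bundle} is a vector bundle $\HH$ with an $\OO_Y$-linear map $\varphi:\HH\to\HH\otimes\Omega^1_Y(\log D)$ such that $\varphi\wedge\varphi=0$. It is \textbf{semistable} for an ample class if no $\varphi$-invariant subsheaf has larger slope than $\HH$.

\begin{theorem}[Bogomolov inequality, \cite{Si}, \cite{Mo}, \cite{La2}]\label{bog}
A logarithmic Higgs bundle $\HH$ of rank $r$ that is semistable for some ample class satisfies $2\ch_2(\HH)\le c_1(\HH)^2/r$.
\end{theorem}

We also need two incidence bounds.

\begin{theorem}[complex Szemer\'edi--Trotter theorem, \cite{To}, \cite{Za}]\label{ST}
Given $N$ points of $\P^2$ and $k\ge2$, the number of lines containing at least $k$ of them is $O(N^2/k^3+N/k)$. The dual statement holds as well.
\end{theorem}

\begin{theorem}[\cite{PRRW}]\label{energy}
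Let $G$ be a finite set of invertible affine maps of $\CC$, no more than $M$ of whose graphs are concurrent or parallel. Then the equation $g_1^{-1}g_2=g_3^{-1}g_4$ has $O(M^{1/2}|G|^{5/2}+M|G|^2)$ solutions in $G$.
\end{theorem}

They combine to give the complex form of a theorem of Elekes \cite{El}. We include the short deduction.

\begin{lemma}\label{grid}
Let $U,V\subset\CC$, and let $G$ and $M$ be as in Theorem \ref{energy}. If $|U|,|V|,|G|\le n$ and $M=o(n)$, then the number $I$ of pairs $(g,u)\in G\times U$ with $g(u)\in V$ is $o(n^2)$.
\end{lemma}

\begin{proof}
For an affine map $\gamma$, let $r(\gamma)$ be the number of pairs in $G$ with $g_1^{-1}g_2=\gamma$, and let $k(\gamma):=|U\cap\gamma^{-1}U|$. The Cauchy--Schwarz inequality gives $I^2\le n\sum_\gamma r(\gamma)k(\gamma)$.

Fix $\eta\in(0,1)$. The maps with $k(\gamma)<\eta n$ contribute at most $\eta n^3$ to the sum. By Theorem \ref{ST} for $U\times U$, there are $O(n/\eta^3)$ other maps. Since $\sum r(\gamma)^2=o(n^3)$ by Theorem \ref{energy}, the sum of $r(\gamma)$ over these maps is $o(n^2)$. Hence $I^2\le\eta n^4+o(n^4)$, and $\eta$ is arbitrary.
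\end{proof}

\section{Proof of Theorem \ref{ineq} and related results}

\begin{proof}[\textbf{Proof of Theorem \ref{ineq}}]
\textbf{Step 1: the Higgs bundle.}
Take two symbols $\tau$ and $\one$, and put
$$
\HH_0:=\Omega^1_{\P^2}\oplus\OO\tau\oplus\OO\one,\qquad
\varphi(\omega+g\tau+g'\one):=\one\otimes\omega .
$$
Then $\varphi\wedge\varphi=0$. In an affine chart, regard $\alpha_H$ and $\beta_H$ as functions and put
$$
\psi_H:=d\alpha_H+\beta_H\tau .
$$
This spans a line subbundle of $\HH_0|_H$ that does not depend on the chart.

Let $X\to\P^2$ be the blow-up of the points with $m_p\ge3$. Write $E_p$ for the exceptional curves, $\tilde H$ for the strict transforms, and $h$ for the pull-back of the class of a line. By Kawamata's covering lemma \cite[Theorem 1-1-1]{KMM}, there is a finite Galois cover $\pi:Y\to X$ with $Y$ smooth, such that the reduced preimage $D$ of $\sum\tilde H+\sum E_p$ has simple normal crossings and all the $\Q$-divisors below pull back to integral divisors. We omit $\pi^*$ and divide all intersection numbers by $\deg\pi$. If $u$ is a local equation of a divisor $E$, then $u^c$ denotes a local equation of $cE$ on $Y$.

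For $m_p\ge3$ put
$$
c_p:=\min\{a(p)/2,\,1\},\qquad z_p:=\max\{(a(p)-2)/3,\,0\},
$$
so that $2c_p+3z_p=a(p)$. We define a vector bundle $\HH$ on $Y$, equal to the pull-back of $\HH_0$ off $D$, by local bases. Away from the curves $E_p$, it is generated by $\HH_0$ and the elements $\alpha_H^{-a_H}\psi_H$. Since $a_H\le1$, only the class of $\psi_H$ modulo $\alpha_H$ matters. At a double point $H\cap H'$, a basis is $\alpha_H^{-a_H}\psi_H,\ \alpha_{H'}^{-a_{H'}}\psi_{H'},\ \tau,\ \one$.

Near $E_p$, take affine coordinates $(u,v)$ centered at $p$, and let $\partial$ be the constant vector field with $\partial\alpha_H=-\beta_H(p)$ for all $H\ni p$. It exists by the definition of a deformation. Put $d'g:=dg-(\partial g)\tau$. Use the chart $(u,x)$ of $X$, where $x=v/u$, and write $\alpha_H=u(x-x_H)$. On $H$ we have $\beta_H=\beta_H(p)+\gamma_Hu$ for a constant $\gamma_H$. Hence, along $H$,
\begin{equation}\label{psi}
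\psi_H=d'\alpha_H+\gamma_Hu\tau=u\,(d'x+\gamma_H\tau).
\end{equation}
Write $c=c_p$ and $z=z_p$. If $a(p)\le2$, we take the bases
\begin{align*}
&u^{-c}d'u,\quad u^{-c}d'v,\quad \tau,\quad\one,\\
&u^{-c}d'u,\quad u^{-c}(x-x_H)^{-a_H}(d'\alpha_H+\gamma_Hu\tau),\quad\tau,\quad\one .
\end{align*}
If $a(p)>2$, we take the bases
\begin{align*}
&u^{-1}d'u,\quad u^{-z}d'x,\quad u^{-z}\tau,\quad u^{-z}\one,\\
&u^{-1}d'u,\quad u^{-z}(x-x_H)^{-a_H}(d'x+\gamma_H\tau),\quad u^{-z}\tau,\quad u^{-z}\one .
\end{align*}
In each case the first basis is used at the points of $E_p$ that lie on no $\tilde H$, and the second at $E_p\cap\tilde H$. By (\ref{psi}) and the inequalities $c\le1$, $a_H\le1$, $z\ge0$, these bases generate the same module on overlaps, also for different charts. The bundle $\HH$ is Galois equivariant.

The map $\varphi$ sends each basis element to the last basis element tensored with a logarithmic form. For example,
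$$
u^{-c}(x-x_H)^{-a_H}d\alpha_H=u^{1-c}(x-x_H)^{1-a_H}\,d\log\alpha_H .
$$
So $(\HH,\varphi)$ is a logarithmic Higgs bundle of rank four on $(Y,D)$.

\medskip\noindent
\textbf{Step 2: its Chern character.}
Put $C:=\sum c_pE_p$ and $Z:=\sum z_pE_p$. The local bases give an exact sequence of vector bundles
$$
0\to\OO(Z)\tau\oplus\OO(Z)\one\to\HH\to\Omega'\to0 .
$$
They also show that $\Omega'$ is obtained from $\Omega^1_{\P^2}(C)$ by two modifications.

The first adjoins $\alpha_H^{-a_H}d\alpha_H$ along each $\tilde H$. Its cokernel is the direct sum of the line bundles $\OO(-h+C+a_H\tilde H)$ on the divisors $a_H\tilde H$. So it adds $\sum_H a_H\tilde H$ to $c_1$, and it adds $\sum_H\bigl(a_H^2\tilde H^2+2a_H(C-h)\tilde H\bigr)$ to $2\ch_2$.

The second takes place along the $E_p$ with $a(p)>2$. It twists by $z_pE_p$ the line subbundle spanned by $dx$, which has degree $a(p)-2$ on $E_p$. So it adds $z_pE_p$ to $c_1$, and it adds $2z_p(a(p)-2)-z_p^2$ to $2\ch_2$.

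Since $2\ch_2(\Omega^1_{\P^2}(C))=3-2\sum c_p^2$, we obtain
\begin{align*}
c_1(\HH)&=-3h+2C+\sum_H a_H\tilde H+3Z=(s-3)h,\\
2\ch_2(\HH)&=3-2s+\sum_Ha_H^2+\sum_{m_p\ge3}\Bigl(g_p-\sum_{H\ni p}a_H^2\Bigr),
\end{align*}
where
$$
g_p:=2c_pa(p)-2c_p^2+2z_p(a(p)-2)-3z_p^2 .
$$
If $a(p)\le2$, then $g_p=a(p)^2/2$. Otherwise $g_p=(a(p)^2+2a(p)-2)/3\ge a(p)^2/3$. Counting pairs of lines gives
$$
\sum_p\Bigl(a(p)^2-\sum_{H\ni p}a_H^2\Bigr)=s^2-\sum_Ha_H^2 .
$$
Therefore
$$
2\ch_2(\HH)\ \ge\ 3-2s+\frac{s^2}{2}-\sum_pq_p-\frac16\sum_{a(p)>2}a(p)^2 .
$$
If $2\ch_2(\HH)\le(s-3)^2/4$, this gives (1).

\medskip\noindent
\textbf{Step 3: the unstable case.}
Assume that (1) fails, and fix an ample class $A$ on $X$. By Theorem \ref{bog}, $(\HH,\varphi)$ is not semistable for $h+\eta A$, for any rational $\eta>0$. Its maximal destabilizing Higgs subsheaf $\mathcal W$ is saturated and, being unique, Galois invariant. The $A$-slopes of subsheaves of $\HH$ are bounded above, and their $h$-slopes lie in a fixed cyclic subgroup of $\Q$. So for small $\eta$ the $h$-slope of $\mathcal W$ is at least $(s-3)/4$.

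By Galois descent, $\mathcal W$ agrees generically with the pull-back of a saturated $\varphi$-invariant subsheaf $\mathcal W_0\subset\HH_0$, of rank $r\in\{1,2,3\}$. Let $\B$ be the set of $H\in\A$ such that $\psi_H$ lies in the fiber of $\mathcal W_0$ at the generic point of $H$. Adjoining $\alpha_H^{-a_H}\psi_H$ raises the degree of the saturation by $a_H$ if $H\in\B$, and does not change it otherwise. The curves $E_p$ have $h$-degree zero. Hence
\begin{equation}\label{destab}
\deg\mathcal W_0+\sum_{H\in\B}a_H\ \ge\ \frac{r(s-3)}4>0 .
\end{equation}

Consider the image of $\mathcal W_0$ in $\Omega^1_{\P^2}$. If it is zero, then $\deg\mathcal W_0\le0$ and $\B=\emptyset$, contradicting (\ref{destab}). So it is nonzero, and $\varphi$-invariance gives $\one\in\mathcal W_0$.

Suppose that the image has rank one. Its saturation is $\OO(-e)$ with $e\ge2$, embedded by some $\omega\in H^0(\Omega^1_{\P^2}(e))$. This form pulls back to zero on every $H\in\B$. Since $r\ge2$ and $\deg\mathcal W_0\le-e$, the weight of $\B$ is at least $e+(s-3)/2$. This gives (2).

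Suppose that the image has rank two. Then $r=3$, and $\mathcal W_0$ is the direct sum of $\OO\one$ and the kernel of a map
$$
(\theta,f):\Omega^1_{\P^2}\oplus\OO\tau\to\OO(e)
$$
with finitely many zeros and $f\ne0$. Here $\deg\mathcal W_0=-3-e$, and $H\in\B$ if and only if $\theta(\alpha_H)+f\beta_H\in S\alpha_H$. Now (\ref{destab}) reads $e+\sum_{H\notin\B}a_H\le(s-3)/4$, which gives (3).
\end{proof}

The next two lemmas control alternatives (2) and (3). We regard lines as points of the dual plane.

\begin{lemma}\label{web}
Let $\Phi(x,w)$ be a nonzero polynomial on $\CC^2\times\CC^2$, of degree at most $e$ in $x$ and homogeneous of degree $k\ge1$ in $w$. Consider the lines $x+\CC w$ with $\Phi(x+tw,w)=0$ for all $t$. Apart from a number bounded in terms of $e$ and $k$, they lie on a curve of degree at most $k$ in the dual plane.
\end{lemma}

\begin{proof}
These lines form an algebraic set defined by equations of bounded degree, so it has a bounded number of irreducible components. A general point of $\CC^2$ lies on at most $k$ of the lines. In other words, a general line of the dual plane meets the set in at most $k$ points. So the set has dimension at most one, and its one-dimensional part has degree at most $k$.
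\end{proof}

\begin{lemma}\label{good}
Let $(\theta,f)$ and $e$ be as in Theorem \ref{ineq} (3). Call $H\in\A$ \textbf{good} if $\theta(\alpha_H)+f\beta_H\in S\alpha_H$, and \textbf{bad} otherwise.
\begin{itemize}
\item[(1)] A bad line contains at most $e+1$ points that lie on two or more good lines.
\item[(2)] Assume that all lines are good and that the deformation is nontrivial. Then, apart from a number bounded in terms of $e$, the lines of $\A$ lie on a curve of degree at most three in the dual plane.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By the definition of a deformation, the vectors $\psi_H(p)$ with $H\ni p$ span a plane, and any two of them form a basis of it. So if two good lines pass through $p$, then $\theta(\alpha_H)+f\beta_H$ vanishes at $p$ for every $H\ni p$. On a bad line this is a nonzero form of degree $e+1$.

(2) In a general affine chart, write $\theta/f=P\partial_1+Q\partial_2$, and put
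$$
\Phi(x,w):=f^3\,(w_1\partial_w^2Q-w_2\partial_w^2P),
$$
where $\partial_w=w_1\partial_1+w_2\partial_2$. This is a polynomial, cubic in $w$, whose degree in $x$ is bounded in terms of $e$. Discard the at most $e$ lines on which $f$ vanishes. On every other line $H$, the function $(\theta/f)(\alpha_H)=-\beta_H$ is affine. Its second derivative along $H$ is therefore zero, so $\Phi$ vanishes along $H$ in the sense of Lemma \ref{web}. If $\Phi\ne0$, we are done.

If $\Phi=0$, then, with subscripts for partial derivatives,
$$
Q_{11}=P_{22}=0,\qquad P_{11}=2Q_{12},\qquad Q_{22}=2P_{12}.
$$
All third derivatives then vanish, and the quadratic part of $\theta/f$ is a linear form times $x_1\partial_1+x_2\partial_2$. So $\theta/f$ is a regular vector field on $\P^2$. Since $(\theta,f)$ has finitely many zeros, $f$ is constant. Thus the deformation is trivial, a contradiction.
\end{proof}

\section{Proof of the main results}

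\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Suppose that the theorem fails for some $\varepsilon$. Then for each $\nu$ there is a counterexample with $K=n_0=\nu$. We suppress $\nu$ from the notation, and all limits are taken as $\nu\to\infty$.

\medskip\noindent
\textbf{Step 1: the large pencils.}
List the intersection points as $p_1,p_2,\dots$, with multiplicities $m_1\ge m_2\ge\cdots$. After passing to a subsequence, $m_i/n\to\lambda_i$ for every $i$. Put
$$
\lambda:=\sum_i\lambda_i,\qquad\mu:=1-\lambda .
$$
Two pencils share at most one line, so the failure of (3) gives $\mu\ge\varepsilon$. The failure of (2) gives $\lambda_1\le0.48$.

If $\lambda=0$, put $K_\nu:=0$. Otherwise let $K_\nu\to\infty$ so slowly that $K_\nu^2=o(n)$ and $\sum_{i\le K_\nu}m_i=\lambda n+o(n)$. Call $p_1,\dots,p_{K_\nu}$ the \textbf{centers}. Let $\PP$ be the set of lines through a center, and let $\QQ:=\A\setminus\PP$. Then
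$$
|\PP|=\lambda n+o(n),\qquad|\QQ|=\mu n+o(n),
$$
and the largest multiplicity of a point that is not a center is $o(n)$.

Let $j_p$ and $k_p$ be the numbers of lines of $\QQ$ and of $\PP$ through $p$. We claim that
\begin{equation}\label{cross}
\sum_{k_p\ge1}j_p=\lambda\mu n^2+o(n^2).
\end{equation}
This is trivial if $\lambda=0$. Since $\sum_pj_pk_p=|\PP||\QQ|$, it suffices to show that $\sum_{k_p\ge1}j_p(k_p-1)=o(n^2)$. Fix an integer $l$, and write $k_p=k'_p+k''_p$, where $k'_p$ counts the lines through one of $p_1,\dots,p_l$. Then
$$
k_p-1\le\binom{k'_p}{2}+k''_p,\qquad
\sum_pj_pk''_p\le n^2\sum_{i>l}\lambda_i+o(n^2).
$$
The sum $\sum_pj_p\binom{k'_p}2$ counts concurrent triples made of a line of $\QQ$ and two lines from two different pencils among the first $l$. Fix two such pencils and make them vertical and horizontal. The lines of $\QQ$ become graphs of invertible affine maps, of which only $o(n)$ are concurrent or parallel. By Lemma \ref{grid} the number of triples is $o(n^2)$. Letting $l\to\infty$ proves (\ref{cross}).

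\medskip\noindent
\textbf{Step 2: consequences of the hypotheses.}
The left side of (\ref{cross}) is at most $\sum_{H\in\QQ}n_H\le\mu n^2/2+o(n^2)$. Since $\mu>0$, we get $\lambda\le1/2$. Next, (\ref{b2}) and (\ref{cross}) give
\begin{equation}\label{budget}
\sum_{k_p\ge1}(k_p-1)+\sum_{k_p=0}(j_p-1)\ \le\ \frac{(\mu-\lambda)^2}{4}\,n^2+o(n^2).
\end{equation}
A point other than $p_1$ lies on at most one line through $p_1$. So, if $\lambda>0$, the first sum is at least $m_1(|\PP|-m_1)$. Hence
\begin{equation}\label{onepencil}
\lambda_1(\lambda-\lambda_1)\le(1/2-\lambda)^2 .
\end{equation}
If $\lambda=1/2$, this forces $\lambda_1=1/2$, which is excluded. Therefore $\mu>1/2$.

\medskip\noindent
\textbf{Step 3: applying Theorem \ref{ineq}.}
Choose a nontrivial first order deformation of $\A$. Put $b:=7/12$, fix an integer $N\ge7$, and give the weights
$$
a_H:=N/n\quad(H\in\QQ),\qquad a_H:=bN/n\quad(H\in\PP).
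$$
Then $s=N(\mu+b\lambda)+o(1)$. For large $\nu$ we have $a_H\le1$ and $3<s\le N$. We show that alternatives (2) and (3) of Theorem \ref{ineq} fail for large $\nu$. In both, $e\le N$ is bounded.

In case (2), Lemma \ref{web} with $k=1$ shows that all but $O(1)$ of the lines in question are concurrent. So some point has $a(p)\ge s/2-o(1)$. But every point has $a(p)\le Nb\lambda+o(1)$. Since $\mu>b\lambda$, this is a contradiction.

In case (3), there are at most $n/(4b)=3n/7$ bad lines, hence at least $4n/7$ good ones. All points on lines of $\QQ$ have multiplicity $o(n)$. By Lemma \ref{good} (1), a bad line $H\in\QQ$ would have $n_H\ge4n/7-o(n)$, contrary to the hypothesis. So all lines of $\QQ$ are good. Applying the same lemma to these good lines, any bad line would have $n_H\ge\mu n-o(n)$, which is again too large. Thus all lines are good.

By Lemma \ref{good} (2), all but $O(1)$ lines of $\A$ lie on a curve $\Gamma$ of degree at most three in the dual plane. A linear component of $\Gamma$ contains only $o(n)$ lines of $\QQ$. So $\Gamma$ has an irreducible component of degree two or three that contains $k\ge\mu n-o(n)$ lines of $\A$.

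If this component is a cubic, then $k=n-O(1)$ and no four of these $k$ lines are concurrent. So $b_2(\A)\ge\frac23\binom k2=n^2/3-O(n)$. If it is a conic, then no three of the $k$ lines are concurrent, and every other line meets them in at least $k/2$ points. So
$$
b_2(\A)\ge\binom k2+\frac{k(n-k)}2\ge\frac{\mu n^2}2-o(n^2).
$$
Both bounds contradict (\ref{b2}). Hence inequality (1) of Theorem \ref{ineq} holds for large $\nu$.

\medskip\noindent
\textbf{Step 4: the count.}
Put $\kappa:=(2+b^2)/4=337/576$, so that $\kappa\ge b$. Then
$$
\frac{n^2}{N^2}\,q_p\le
\begin{cases}
(j_p-1)-\frac12(j_p-2)&(k_p=0),\\
\kappa j_p+(k_p-1)&(k_p\ge1).
\end{cases}
$$
The first line is an equality. In the second line, the left side is $b$ or $b^2$ at a double point, and $(j_p+b^2k_p)/2$ at any other point. For the latter use $j_p\ge2$ if $k_p=1$, and $k_p/2\le k_p-1$ if $k_p\ge2$.

For large $\nu$, the points with $a(p)>2$ are centers. So
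$$
\sum_{a(p)>2}a(p)^2\le N^2b^2\lambda_1\lambda+o(1).
$$
After passing to a subsequence, $n^{-2}\sum_{k_p=0}(j_p-2)$ tends to some $\rho\ge0$. Insert these bounds, (\ref{cross}) and (\ref{budget}) into Theorem \ref{ineq} (1). Let $\nu\to\infty$, divide by $N^2/4$, and let $N\to\infty$. We obtain
$$
(\mu+b\lambda)^2+2\rho\le(2+b^2)\lambda\mu+(\mu-\lambda)^2+\tfrac23b^2\lambda_1\lambda .
$$
With $b=7/12$, this is
\begin{equation}\label{final}
864\rho+\lambda\,(357\mu-285\lambda-98\lambda_1)\le0 .
\end{equation}

Assume that $\lambda>0$. Using $\lambda_1\le\lambda$ in (\ref{final}) gives $\lambda\ge357/740>0.482$. Using $\mu\ge\lambda$ gives $\lambda_1\ge72\lambda/98>0.35$. Then (\ref{onepencil}) gives $\lambda-\lambda_1<0.018^2/0.35<0.001$. So $\lambda_1>0.481$, a contradiction.

Assume that $\lambda=0$. Then $\PP=\emptyset$, and (\ref{final}) gives $\sum_p(m_p-2)=o(n^2)$. Hence $\sum_{3\le m_p<M}m_p^2=o(n^2)$ for each fixed $M$. Summing the dual form of Theorem \ref{ST} over dyadic ranges gives
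$$
\sum_{m_p\ge M}m_p^2=O(n^2/M+nm_1)=O(n^2/M)+o(n^2).
$$
As $M$ is arbitrary, all but $o(n^2)$ pairs of lines meet at double points. So $b_2(\A)\ge n^2/2-o(n^2)$, contradicting (\ref{b2}).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{corterao}}]
If $\A$ is divisionally free, then all realizations of $L(\A)$ are free by Theorem \ref{abe}. Otherwise the same theorem gives $n_H\le d_1\le(n-1)/2$ for all $H$. A line $H$ that misses $p$ has $n_H\ge m_p$. So every multiplicity is less than $n/2$, and hence less than $0.48\,n$.

Thus every realization of $L(\A)$ satisfies the hypotheses of Theorem \ref{main}, and none satisfies (2) or (3). Indeed, (3) depends only on the lattice, since its points may be taken to be intersection points. So all realizations are infinitesimally rigid, and all $\PGL_3(\CC)$-orbits are open. The orbits are therefore the connected components of the realization space. There are finitely many of them, each contains a point over $\overline\Q$, and freeness is constant on each.
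\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{corone}}]
Take $\varepsilon=1/4$ and $\delta=1/(4K)$. We may assume that $\A$ is not divisionally free, so all multiplicities are less than $n/2$. Then fewer than $n/2+K\delta n=3n/4$ lines pass through any $K$ given points, and Corollary \ref{corterao} applies.
\end{proof}

\begin{example}\label{ex}
(1) Take the $k$ sides and the $k$ axes of symmetry of a regular $k$-gon, and one general line through its center. Any two sides meet on an axis. So $n=2k+1$, $n_H\le k+1$ for all $H$, and $\chi(\A;t)=(t-1)(t-k)^2$. The last line can be moved, and no three sides are concurrent. For small $\varepsilon$ and large $k$, only alternative (2) of Theorem \ref{main} holds. The largest multiplicity is $(n+1)/2$.

(2) For $c\neq0,1$, consider the arrangement
$$
xyz(x^k-y^k)(x^k-z^k)(y^k-z^k)(x^k-cz^k)(y^k-cz^k)=0 .
$$
Here $n=5k+3$, all $n_H$ and $m_p$ are at most $2k+2$, and $\chi(\A;t)=(t-1)(t-2k-1)(t-3k-1)$. The lattice does not depend on $c$. For large $k$, only alternative (3) holds.
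\end{example}

Both examples are divisionally free, so Terao's conjecture holds for them. To prove the conjecture along connected families for all sufficiently large line arrangements, it remains to answer the following.

\begin{problem}
Let $\A$ be a large free arrangement that is not divisionally free, and that satisfies (2) of Theorem \ref{main}, or (3) with $\varepsilon$ small. Does every deformation of $\A$ with constant intersection lattice remain free?
\end{problem}

\begin{thebibliography}{PRRW}

\bibitem[A1]{A1} T. Abe, Roots of characteristic polynomials and intersection points of line arrangements. \textit{J. Singul.} \textbf{8} (2014).

\bibitem[A2]{A2} T. Abe, Divisionally free arrangements of hyperplanes. \textit{Invent. Math.} \textbf{204} (2016).

\bibitem[A3]{A3} T. Abe, Deletion theorem and combinatorics of hyperplane arrangements. \textit{Math. Ann.} \textbf{373} (2019).

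\bibitem[ACKN]{ACKN} T. Abe, M. Cuntz, H. Kawanoue and T. Nozawa, Non-recursive freeness and non-rigidity of plane arrangements. arXiv:1411.3351.

\bibitem[AAS]{AAS} C. Anghel, C. Anghel and R. Stan, Counterexamples to the generalized Terao conjecture for 21 lines. arXiv:2612.11666.

\bibitem[AS]{AS} C. Anghel and R. Stan, The generic splitting type and Terao's conjecture for arrangements of at most twenty lines. arXiv:2612.47159.

\bibitem[BK]{BK} M. Barakat and L. K\"uhne, Computing the nonfree locus of the moduli space of arrangements and Terao's freeness conjecture. arXiv:2112.13065.

\bibitem[BP]{BP} M. de Borbon and D. Panov, A Miyaoka--Yau inequality for hyperplane arrangements. Preprint (2024).

\bibitem[DGOS]{DGOS} Z. Dvir, A. Garg, R. Oliveira and J. Solymosi, Rank bounds for design matrices with block entries and geometric applications. \textit{Discrete Anal.} (2018).

\bibitem[El]{El} G. Elekes, On linear combinatorics I. Concurrency, an algebraic approach. \textit{Combinatorica} \textbf{17} (1997).

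\bibitem[Hi]{Hi} F. Hirzebruch, Arrangements of lines and algebraic surfaces. In \textit{Arithmetic and Geometry II}, Birkh\"auser, 1983.

\bibitem[KMM]{KMM} Y. Kawamata, K. Matsuda and K. Matsuki, Introduction to the minimal model problem. \textit{Adv. Stud. Pure Math.} \textbf{10} (1987).

\bibitem[La1]{La1} A. Langer, Logarithmic orbifold Euler numbers of surfaces with applications. \textit{Proc. London Math. Soc.} \textbf{86} (2003).

\bibitem[La2]{La2} A. Langer, The Bogomolov--Miyaoka--Yau inequality for logarithmic surfaces in positive characteristic. \textit{Duke Math. J.} \textbf{165} (2016).

\bibitem[Mo]{Mo} T. Mochizuki, Kobayashi--Hitchin correspondence for tame harmonic bundles and an application. \textit{Ast\'erisque} \textbf{309} (2006).

\bibitem[OT]{OT} P. Orlik and H. Terao, \textit{Arrangements of Hyperplanes}. Springer, 1992.

\bibitem[Pa]{Pa} D. Panov, Polyhedral K\"ahler manifolds. \textit{Geom. Topol.} \textbf{13} (2009).

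\bibitem[PRRW]{PRRW} G. Petridis, O. Roche-Newton, M. Rudnev and A. Warren, An energy bound in the affine group. \textit{Int. Math. Res. Not.} (2022).

\bibitem[Re]{Re} I. Reider, Vector bundles of rank 2 and linear systems on algebraic surfaces. \textit{Ann. of Math.} \textbf{127} (1988).

\bibitem[Si]{Si} C. Simpson, Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization. \textit{J. Amer. Math. Soc.} \textbf{1} (1988).

\bibitem[Te]{Te} H. Terao, Generalized exponents of a free arrangement of hyperplanes and Shepherd--Todd--Brieskorn formula. \textit{Invent. Math.} \textbf{63} (1981).

\bibitem[To]{To} C. D. T\'oth, The Szemer\'edi--Trotter theorem in the complex plane. \textit{Combinatorica} \textbf{35} (2015).

\bibitem[Ts]{Ts} S. Tsujie, A counterexample to Terao's conjecture for free hyperplane arrangements over $\mathbb{F}_{121}$. arXiv:2611.35004.

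\bibitem[Yo]{Yo} M. Yoshinaga, Freeness of hyperplane arrangements and related topics. arXiv:1212.3523.

\bibitem[Yu]{Yu} S. Yuzvinsky, Free and locally free arrangements with a given intersection lattice. \textit{Proc. Amer. Math. Soc.} \textbf{118} (1993).

\bibitem[Za]{Za} J. Zahl, A Szemer\'edi--Trotter type theorem in $\mathbb{R}^4$. \textit{Discrete Comput. Geom.} \textbf{54} (2015).

\end{thebibliography}

\end{document}
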